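\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\renewcommand{\@seccntformat}[1]{\S\,\csname the#1\endcsname\quad}
\makeatother
\numberwithin{equation}{section}
\title{ON THE FAILURE OF THE INFINITESIMAL TORELLI THEOREM FOR REGULAR SURFACES WITH VERY AMPLE CANONICAL DIVISOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth complex projective surfaces $X$ such that
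\begin{enumerate}
\item[(i)] $K_X$ is very ample,
\item[(ii)] $q(X)=0$,
\item[(iii)] $X$ contains no rational curve,
\end{enumerate}
and such that the differential of the period map kills a nonzero class $\xi\in H^1(\Theta_X)$ whose square in $H^2(\bigwedge^2\Theta_X)$ is zero. Hence the main result (Theorem 0.2) of I.~Reider's paper arXiv:1803.01357 is false, and no proof of it at full strength exists.

Reider deduces from that result the Infinitesimal Torelli theorem for surfaces which are moreover quadratically normal. We do not decide this consequence in general. We give a short proof of the Infinitesimal Torelli theorem when $K_X$ is very ample, generates the Picard group, and satisfies $K_X^2\le 6p_g-7$.
\end{abstract}

\section{Introduction}

By Max Noether's theorem, the period map is an immersion at every curve with very ample canonical bundle. For a smooth complex projective surface $X$, with tangent bundle $\Theta_X$ and cotangent bundle $\Omega_X$, Griffiths identified the differential of the weight $2$ period map with the cup-product
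$$
p_X: H^1(\Theta_X)\longrightarrow H^0(K_X)^{*}\otimes H^1(\Omega_X),
$$
see \cite{G}. One says that the Infinitesimal Torelli theorem holds for $X$ if $p_X$ is injective.

Very ampleness of $K_X$ is not enough for this. Bauer and Catanese \cite{BC} found free quotients of products of curves for which the canonical map is a birational morphism and $p_X$ has a kernel. Garra and Zucconi \cite{GZ} then gave irregular examples with $K_X$ very ample. Regular surfaces were studied by Reider \cite{R} under the following conditions:
\begin{enumerate}
\item[(i)] $K_X$ is very ample;
\item[(ii)] $q(X)=0$;
\item[(iii)] no rational normal curve of degree $\le p_g-1$ lies on $X$;
\item[(iv)] $m_2:\operatorname{Sym}^2H^0(K_X)\to H^0(2K_X)$ is onto.
\end{enumerate}
Call $\xi\in H^1(\Theta_X)$ \emph{isotropic} if $\delta_X(\xi^2)=0$, where
$$
\delta_X:\operatorname{Sym}^2H^1(\Theta_X)\longrightarrow H^2(\textstyle\bigwedge^2\Theta_X)=H^0(2K_X)^*
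$$
is the cup-product. The main result of \cite{R} is assertion (A) below, and (B) is obtained there as its corollary.
\begin{enumerate}
\item[(A)] \cite[Theorem 0.2]{R} \emph{Under {\rm(i)--(iii)}, $\ker p_X$ contains no nonzero isotropic class.}
\item[(B)] \cite[Theorem 0.1]{R} \emph{Under {\rm(i)--(iv)}, $p_X$ is injective.}
\end{enumerate}
The argument given for (A) is long, and it is natural to look for a simpler one. There is none, because (A) is false.

\begin{thm}\label{main}
For every $n\ge1$ there is a smooth complex projective surface $X$ with
$$
q=0,\qquad p_g=19+8n,\qquad K_X^2=160+64n,
$$
such that $K_X$ is very ample, $X$ contains no rational curve, and $\ker p_X$ contains a nonzero isotropic class.
\end{thm}

This also contradicts the earlier preprint \cite[Corollary 0.2]{R0}. We know of no previous example of a regular surface with very ample canonical bundle for which $p_X$ has a kernel.

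Our surfaces do not satisfy (iv), so they do not refute (B). They do remove its proof, and we are able to restore it only in a special case.

\begin{thm}\label{pos}
Let $X$ be a smooth complex projective surface with $K_X$ very ample and $\operatorname{Pic}(X)=\ZZ K_X$. If $K_X^2\le 6p_g-7$, then $p_X$ is injective. The inequality holds, in particular, if $X$ satisfies {\rm(iv)} and $p_g\le12$.
\end{thm}

The hypothesis on $\operatorname{Pic}(X)$ implies (ii) and (iii). No isotropy condition is needed.

\medskip\noindent
{\bf Outline of the proof of Theorem \ref{main}.}
We take $X=(C\times B)/G$, where $C$ and $B$ are curves and $G$ is a central product of two quaternion groups $H_1$ and $H_2$.

\smallskip\noindent
{\it Step 1.} The curve $C$ has a map $\mu:C\to\PP^1$ with $K_C=\mu^*\OO(2)$. A generator of $H^1(\PP^1,\OO(-2))$ pulls back to a $G$-invariant class in $H^1(\Theta_C)$, which kills $11$ of the $17$ dimensions of $H^0(K_C)$. The other six are spanned by forms invariant under $H_1$ or under $H_2$.

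\smallskip\noindent
{\it Step 2.} We choose $B$ so that $B/H_1$ and $B/H_2$ are rational. Then these six forms do not contribute to $H^0(K_X)$, and our class lies in $\ker p_X$. It is isotropic because it comes from one factor.

\smallskip\noindent
{\it Step 3.} Very ampleness is checked on the fibres of $X\to B/G$. The only delicate fibres are those of multiplicity $4$, and they are treated by an explicit map to $\PP^3$.

\medskip\noindent
{\bf Remarks on the method.}
The idea of creating a kernel by making certain representations of $G$ absent from the second curve is due to Bauer and Catanese \cite[\S\S1--2]{BC}. What is new here is the choice of $G$, $C$ and $B$, which gives $q=0$ and very ampleness together. The three sections in Lemma \ref{even} have the same pattern of zeros as the canonical sections of the $(\ZZ/2)^4$-covers of Gleissner, Pignatelli and Rito \cite[\S3]{GPR}.

In Theorem \ref{pos} we keep Reider's idea of studying the sections of the extension defined by $\xi$. We treat the kernel of the evaluation map in the manner of Lazarsfeld \cite{L}, with a dimension count of Castelnuovo--de Franchis type. For cyclic Picard group, the stability of the extension itself is studied by Bogomolov and Zhgoon \cite{BZ}. No result of \cite{R} is used.

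\medskip\noindent
{\bf Organization of the paper.}
Steps 1, 2 and 3 occupy \S1, \S2 and \S3. Remark \ref{gap} locates an invalid inference in \cite{R}. Theorem \ref{pos} is proved in \S4, which can be read independently.

\section{A curve of genus 17}

Let $A$ be a vector space with basis $a_0,a_1$. Let $Q\subset SL(A)$ be the quaternion group generated by $(a_0,a_1)\mapsto(ia_0,-ia_1)$ and $(a_0,a_1)\mapsto(a_1,-a_0)$. We write $V=Q/\{\pm1\}\cong(\ZZ/2)^2$ additively and denote the class of $\gamma\in Q$ by $\bar\gamma$. The rule $\gamma\delta=\pair{\bar\gamma}{\bar\delta}\,\delta\gamma$ defines a bimultiplicative pairing $V\times V\to\{\pm1\}$. One has $\pair uv=-1$ exactly when $u$ and $v$ are distinct and nonzero.

The forms $a_0a_1$, $a_0^2+a_1^2$, $a_0^2-a_1^2$ can be labelled $e_v$, $v\in V\setminus\{0\}$, so that $\gamma e_v=\pair{\bar\gamma}{v}e_v$. No two of them have a common zero on $\PP^1$. Write
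$$
f_0=(a_0-2a_1)(a_0-3a_1)=\sum_{v\ne0}c_ve_v,
\qquad
f_u=\sum_{v\ne0}\pair uv c_ve_v\quad(u\in V).
$$
The coefficients $c_v$ are $-5,\frac72,-\frac52$, so all are nonzero. We have $\gamma f_u=f_{u+\bar\gamma}$, and the zeros of the four forms $f_u$ are the eight distinct points $\pm2,\pm3,\pm\frac12,\pm\frac13$.

Let $Y$ have basis $y_u$, $u\in V$. In the $\PP^5$ whose space of linear forms is $A\oplus Y$, set
\begin{equation}\label{C}
C=\{\,y_u^2=f_u(a_0,a_1)\ \text{ for all }u\in V\,\}.
\end{equation}
At a point of $C$ we have $(a_0,a_1)\ne0$, and at most one $y_u$ vanishes. If $y_u$ vanishes, then $df_u\ne0$ there. So $C$ is a smooth complete intersection, hence a connected curve of genus $17$ with $K_C=\OO_C(2)$. The pencil $A$ defines a finite morphism $\mu:C\to\PP^1$.

For $\gamma\in Q$ let $\sigma_\gamma$ and $\tau_\gamma$ be the automorphisms of $A\oplus Y$ which act on $A$ as $\gamma$, and on $Y$ by
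$$
\sigma_\gamma y_u=y_{u+\bar\gamma},\qquad
\tau_\gamma y_u=\pair u{\bar\gamma}\,y_{u+\bar\gamma}.
$$
They permute the equations \eqref{C}. Evaluating on $A$ and on $y_u$ gives
$$
\sigma_\gamma\sigma_\delta=\sigma_{\gamma\delta},\qquad
\tau_\gamma\tau_\delta=\pair{\bar\gamma}{\bar\delta}\,\tau_{\delta\gamma},\qquad
\sigma_\gamma\tau_\delta=\pair{\bar\gamma}{\bar\delta}\,\tau_\delta\sigma_\gamma .
$$
Modulo scalars, therefore, $H_1=\{[\sigma_\gamma]\}$ and $H_2=\{[\tau_\gamma]\}$ are commuting quaternion subgroups of $\operatorname{Aut}(C)$. Their intersection is $\{1,z\}$, where $z=[\sigma_{-1}]=[\tau_{-1}]$. Put
$$
G=H_1H_2,\qquad |G|=32.
$$
The involution $z:(a:y)\mapsto(a:-y)$ has no fixed point on $C$, since neither $A$ nor $Y$ has a base point. Each $g\in G$ translates the indices $u$ by some $\bar g\in V$, and $\theta_v(g)=\pair{\bar g}v$ is a character of $G$.

\begin{lem}\label{forms}
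As a $G$-module, $H^0(K_C)=U_0\oplus U_1\oplus R_1\oplus R_2$, where $U_0=\operatorname{Sym}^2A$, $U_1=A\otimes Y$, and $H_j$ acts trivially on $R_j$. Moreover $H^0(K_C)^G=0$.
\end{lem}

\begin{proof}
The maps $\sigma_\gamma$ and $\tau_\gamma$ have determinant $1$ and induce even permutations of the four equations. So the residue isomorphism $\OO_C(2)\cong K_C$ is equivariant, and $H^0(K_C)$ is the space of quadrics modulo these equations. It is the direct sum of $U_0$, $U_1$ and the span of the six monomials $y_uy_{u'}$ with $u\ne u'$. That span has the basis
$$
P_v=\sum_u y_uy_{u+v},\qquad P'_v=\sum_u\pair uv\,y_uy_{u+v}\qquad(v\neq0),
$$
and
$$
\sigma_\gamma P_v=P_v,\quad \tau_\gamma P_v=\pair{\bar\gamma}vP_v,\qquad
\sigma_\gamma P'_v=\pair{\bar\gamma}vP'_v,\quad \tau_\gamma P'_v=P'_v .
$$
Let $R_1$ be spanned by the $P_v$, and $R_2$ by the $P'_v$. The group $G$ acts by a nontrivial character on each of $e_v,P_v,P'_v$, and $z$ acts by $-1$ on $U_1$. Hence there are no invariants.
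\end{proof}

\begin{lem}\label{class}
There is a nonzero $\xi_C\in H^1(\Theta_C)^G$ whose cup-product with every element of $U_0\oplus U_1$ is zero in $H^1(\OO_C)$.
\end{lem}

\begin{proof}
Let $\varepsilon$ generate $H^1(\PP^1,\OO(-2))$, and put
$$
\xi_C=\mu^*\varepsilon\in H^1(\OO_C(-2))=H^1(\Theta_C).
$$
This class is nonzero because $\OO_{\PP^1}$ is a direct summand of $\mu_*\OO_C$. It is invariant because $SL(A)$ fixes $\varepsilon$ and the residue isomorphism is equivariant. Finally, $A\cdot\varepsilon\subset H^1(\PP^1,\OO(-1))=0$, and $U_0\oplus U_1=A\cdot(A\oplus Y)$.
\end{proof}

The next lemma will give very ampleness along the fibres in \S3. By an immersion we mean a morphism with everywhere injective differential.

\begin{lem}\label{fibres}
1) $U_1$ has no base point, and it defines an immersion of $C$ whose fibres are the orbits of $\langle z\rangle$.

2) Let $h\in H_1\cup H_2$ have order $4$, and let $\lambda=\pm i$. The $\lambda$-eigenspace of $h$ in $U_1$ has no base point, and it defines an immersion of $C$ whose fibres are the orbits of $\langle h\rangle$.
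\end{lem}

\begin{proof}
Both maps are constant on the orbits in question.

1) Up to the Segre embedding, the map is $(a,y):C\to\PP^1\times\PP^3$. Normalize one coordinate $a_k$ to be $1$. Two points with the same image then have the form $(a,y)$ and $(a,cy)$, and \eqref{C} gives $c^2=1$. A tangent vector in the kernel of the differential has $\dot a=0$ and $\dot y=cy$. Differentiating \eqref{C} gives $cy_u^2=0$ for all $u$, so $c=0$.

2) Write $h=[\rho]$ with $\rho=\sigma_\gamma$ or $\rho=\tau_\gamma$. Let $v=\bar\gamma$, and let $w,w'$ be the other two nonzero elements of $V$. Then $\rho y_u=\pm y_{u+v}$ and $\rho^2y_u=y_u$. Choose a basis $s,t$ of $A$ with $\rho s=\lambda s$ and $\rho t=-\lambda t$. Then $e_v$ is a multiple of $st$, while
$$
\ell_1=c_we_w+c_{w'}e_{w'},\qquad \ell_2=c_we_w-c_{w'}e_{w'}
$$
form a basis of the span of $s^2$ and $t^2$. Put
$$
p_1=y_0+\rho y_0,\quad m_1=y_0-\rho y_0,\qquad p_2=y_w+\rho y_w,\quad m_2=y_w-\rho y_w .
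$$
In these coordinates the equations \eqref{C} become
\begin{equation}\label{pm}
p_jm_j=2\ell_j,\qquad p_j^2+m_j^2=\beta_j\,st\qquad(j=1,2),
\end{equation}
for some constants $\beta_j$. The $\lambda$-eigenspace defines the map
$$
\Phi=(x_1:x_2:x_3:x_4)=(sp_1:sp_2:tm_1:tm_2).
$$

Where $st=0$, the four $f_u$ take the values $\pm\ell_1,\pm\ell_2$. Since no two of them vanish together, $\ell_1\ell_2\ne0$ at such a point. So all $p_j,m_j$ are nonzero there, and $\mu$ is unramified. Thus
\begin{itemize}
\item on $\{s=0\}$ we have $x_1=x_2=0$ and $x_3x_4\ne0$;
\item on $\{t=0\}$ we have $x_3=x_4=0$ and $x_1x_2\ne0$;
\item on $\{st\ne0\}$ we have $(x_1x_3,\,x_2x_4)=2st\,(\ell_1,\ell_2)\ne(0,0)$.
\end{itemize}
Hence there is no base point, and the three loci have disjoint images. We treat them separately.

On $\{st\ne0\}$ the map $(\ell_1:\ell_2)$, and hence $(s/t)^2$, factors through $\Phi$. Since $h$ changes the sign of $s/t$, two points with the same image have the same value of $s/t$ after we apply $h$ to one of them if necessary. Likewise, a tangent vector killed by $d\Phi$ is killed by $d(s/t)$, because $s/t\ne0,\infty$. Now $\Phi$ and $s/t$ together determine $(p_1:p_2:m_1:m_2)$, and so they determine the map in 1). Both assertions follow from 1), as $z=h^2$.

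On $\{s=0\}$ the function $x_1/x_3=(s/t)(p_1/m_1)$ is a local coordinate on $C$, so $d\Phi$ is injective. Normalize $t=1$. By \eqref{pm}, a point of this locus is determined by $(m_1,m_2)$, and $m_j^4=-4\ell_j^2$ is a nonzero constant on the locus. So two points with the same image $(m_1:m_2)$ differ by $(m_1,m_2)\mapsto\zeta(m_1,m_2)$ with $\zeta^4=1$. Since $h$ multiplies both functions $m_j/t$ by $\lambda^{-1}$, the two points lie in one orbit. The locus $\{t=0\}$ is treated in the same way, with $(s,p)$ and $(t,m)$ exchanged.
\end{proof}

\section{The surface $X$ and the class $\xi$}

Fix $n\ge1$. Choose elements $h_1,h_2,h_3\in H_1$ and $h_4,h_5,h_6\in H_2$ of order $4$ with $h_1h_2h_3=h_4h_5h_6=1$. Each triple generates its quaternion group and maps bijectively onto $V\setminus\{0\}$. By Riemann's existence theorem there is a connected $G$-cover
$$
\pi:B\longrightarrow\PP^1
$$
with $6+2n$ branch points and local monodromies $h_1,\dots,h_6,z,\dots,z$. Hurwitz's formula gives $g(B)=41+16n$.

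For $j=1,2$ the cover $B/H_j\to\PP^1$ has group $(\ZZ/2)^2$ and exactly three branch points. Hence $B/H_j$ is rational, that is,
\begin{equation}\label{absent}
H^0(K_B)^{H_1}=H^0(K_B)^{H_2}=0.
\end{equation}

A nontrivial stabilizer $G_b$, $b\in B$, is generated by $z$ or by an element of order $4$ of $H_1\cup H_2$. In both cases it contains $z$. Since $z$ has no fixed point on $C$, the diagonal action of $G$ on $C\times B$ is free. We set
$$
X=(C\times B)/G .
$$

\begin{pro}\label{X}
The surface $X$ has $q=0$, $p_g=19+8n$ and $K_X^2=160+64n$, and it contains no rational curve. The kernel of $p_X$ contains a nonzero isotropic class $\xi$.
\end{pro}

\begin{proof}
The map $C\times B\to X$ is \'etale, so the cohomology of $\Theta_X$, $\Omega_X$ and their exterior powers is the $G$-invariant part of the corresponding cohomology on $C\times B$. Lemma \ref{forms} and \eqref{absent} give
$$
H^0(\Omega_X)=H^0(K_C)^G\oplus H^0(K_B)^G=0.
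$$
Also $\chi(\OO_X)=16(40+16n)/32=20+8n$ and $K_X^2=8\chi(\OO_X)$. Any morphism $\PP^1\to X$ lifts to $C\times B$ and is therefore constant.

Since $H_j$ acts trivially on $R_j$, \eqref{absent} gives $(R_j\otimes H^0(K_B))^G=0$. Therefore
\begin{equation}\label{W}
H^0(K_X)=W_0\oplus W_1,\qquad W_k=\bigl(U_k\otimes H^0(K_B)\bigr)^G .
\end{equation}
Let $\xi\in H^1(\Theta_X)$ be the invariant class $\xi_C\otimes1$ in the K\"unneth summand $H^1(\Theta_C)\otimes H^0(\OO_B)$. It is nonzero. Its cup-product with a $2$-form $\sum\omega_k\otimes\eta_k$ is
$$
\sum(\xi_C\,\omega_k)\otimes\eta_k\in H^1(\OO_C)\otimes H^0(K_B).
$$
By \eqref{W} and Lemma \ref{class} this vanishes on $H^0(K_X)$, so $p_X(\xi)=0$. Finally, $\xi$ comes from a line subbundle of $\Theta_X$, on which the exterior product is zero. Hence $\delta_X(\xi^2)=0$.
\end{proof}

\section{Very ampleness of $K_X$}

We regard an element of $W_1$ as a $G$-equivariant $1$-form on $B$ with values in $U_1$. Its value at $b\in B$ lies in $(U_1\otimes K_B|_b)^{G_b}$, which we write as $U(b)\otimes K_B|_b$. The group $G_b$ acts faithfully on the line $K_B|_b$. So $U(b)=U_1$ if $G_b\subset\langle z\rangle$, while $U(b)$ is one of the eigenspaces of Lemma \ref{fibres}, 2) if $G_b$ has order $4$. In all cases:
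\begin{equation}\label{Ub}
\parbox{0.82\textwidth}{$U(b)$ has no base point, and it defines an immersion of $C$ whose fibres are the orbits of $\langle G_b,z\rangle$.}
\end{equation}

\begin{lem}\label{odd}
1) If $\pi(b)\neq\pi(b')$, there is an element of $W_1$ with any prescribed values in $U(b)\otimes K_B|_b$ and $U(b')\otimes K_B|_{b'}$.

2) If $G_b=1$, there is an element of $W_1$ with any prescribed $U_1$-valued $1$-jet at $b$.
\end{lem}

\begin{proof}
Let $\Delta$ be the pull-back of an effective divisor of degree $2$ on $\PP^1$, so $\deg\Delta=64$. A $z$-anti-invariant section of $\OO_B(\Delta)=\pi^*\OO(2)$ vanishes at all fixed points of $z$. There are $6\cdot8+2n\cdot16\ge80$ of them, so the section is zero. By Serre duality, $H^1(K_B-\Delta)$ has no anti-invariant part. Hence $H^0(K_B)\to H^0(K_B|_\Delta)$ is onto on anti-invariant parts. As $z$ acts by $-1$ on $U_1$, the map
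$$
W_1\longrightarrow\bigl(U_1\otimes H^0(K_B|_\Delta)\bigr)^G
$$
is onto. Take the divisor $\pi(b)+\pi(b')$ for 1), and $2\pi(b)$ for 2).
\end{proof}

\begin{lem}\label{even}
The space $W_0$ contains the pull-backs of three holomorphic $2$-forms on $C\times(B/\langle z\rangle)$ which have no common zero on that surface.
\end{lem}

\begin{proof}
For $v\ne0$, the double cover $B/\ker\theta_v\to\PP^1$ is branched at the four points whose monodromy $h_j$ has $\bar h_j\ne v$. It is therefore an elliptic curve, and $G$ acts on its holomorphic $1$-form by $\theta_v$. Let $\eta_v$ be the pull-back of this form to $B/\langle z\rangle$.

The cover $B/\langle z\rangle\to\PP^1$ is branched only at the first six branch points, with index $2$. So $\eta_v$ vanishes only over the two points with $\bar h_j=v$. Consequently at most one $\eta_v$ vanishes at any given point. Likewise, at most one $e_v$ vanishes at any given point of $C$. The three $G$-invariant forms $e_v\otimes\eta_v$ therefore have no common zero.
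\end{proof}

\begin{pro}\label{va}
The canonical bundle of $X$ is very ample.
\end{pro}

\begin{proof}
Write $[x,b]\in X$ for the image of $(x,b)\in C\times B$. By \eqref{Ub} and Lemma \ref{odd}, 1), the system $W_1$ has no base point, and it separates $[x,b]$ from $[x',b']$ whenever $\pi(b)\ne\pi(b')$.

Two distinct points over the same point of $\PP^1$ can be written as $[x,b]$ and $[x',b]$ with $x'\notin G_bx$. Suppose that $W_1$ does not separate them. Every nontrivial stabilizer contains $z$, so \eqref{Ub} forces $G_b=1$ and $x'=zx$. In particular $B\to B/\langle z\rangle$ is unramified at $b$, and Lemma \ref{even} gives $\phi_0\in W_0$ which is nonzero at $(x,b)$. Choose $\phi_1\in W_1$ also nonzero there. The function $\phi_1/\phi_0$ takes opposite nonzero values at $(x,b)$ and $(zx,b)$. Thus the canonical map is injective.

Tangent vectors may be examined on $C\times B$. By \eqref{Ub} and Lemma \ref{odd}, 1), the restriction of the canonical map to $C\times\{b\}$ is an immersion. So it suffices to find a canonical section of $X$ which vanishes on $C\times\{b\}$ and has nonzero differential at a given point $(x,b)$. If $G_b=1$, Lemma \ref{odd}, 2) provides one in $W_1$, since $U_1$ has no base point. If $G_b\ne1$, then $B\to B/\langle z\rangle$ is simply ramified at $b$. In that case take a form from Lemma \ref{even} which is nonzero at the image of $(x,b)$. Near $(x,b)$, the divisor of its pull-back is exactly $C\times\{b\}$.
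\end{proof}

Propositions \ref{X} and \ref{va} prove Theorem \ref{main}.

\begin{rem}
The surface $X$ does not satisfy (iv). The space $H^1(\Theta_B)^G$ has dimension $3+2n$, and a nonzero element $\xi_B$ of it defines a class $\xi'\in H^1(\Theta_X)$. By the K\"unneth formula, $\delta_X(\xi\xi')=\pm\,\xi_C\otimes\xi_B$ is a nonzero linear form on $H^0(2K_X)$. By \eqref{W} and Lemma \ref{class} it vanishes on the image of $m_2$.
\end{rem}

\begin{rem}\label{gap}
Through $H^1(\Theta_X)=\operatorname{Ext}^1(K_X,\Omega_X)$, a class $\xi$ defines an extension
\begin{equation}\label{ext}
0\longrightarrow\Omega_X\longrightarrow\TT_\xi\longrightarrow \OO_X(K_X)\longrightarrow0 .
\end{equation}
Lemma 0.3 of \cite{R} asserts that $\TT_\xi$ is generically generated by global sections whenever $0\ne\xi\in\ker p_X$. In our example $\Omega_X=L_C\oplus L_B$, with summands coming from the two curves, and $\xi\in\operatorname{Ext}^1(K_X,L_B)$. So $\TT_\xi=L_C\oplus\GG$ with $\GG$ of rank $2$, and all sections lie in $\GG$ because $H^0(L_C)=0$. That lemma is therefore false.

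Its proof breaks down in \cite[Lemma 1.5]{R}. There two linear forms on a fibre of $\TT_\xi$ are compared, at a point where an auxiliary curve is tangent to the foliation defined by $\GG$. The first form kills $\GG$, and tangency makes the restrictions of the two forms to $\Omega_X$ proportional. It is inferred that the second form kills $\GG$ too. This does not follow, since a form on $\TT_\xi$ is not determined by its restriction to $\Omega_X$.
\end{rem}

\section{Proof of Theorem \ref{pos}}

In this section $K=K_X$ is very ample and generates $\operatorname{Pic}(X)$. In particular $q=0$ and $p_g\ge4$. If $p_g=4$, then $X$ is a smooth quintic in $\PP^3$, and $p_X$ is injective by Griffiths' theorem on hypersurfaces, see \cite[Ch.~18]{V}. So assume $p_g\ge5$, and suppose that $0\ne\xi\in\ker p_X$. We shall show that $K^2\ge6p_g-6$.

The coboundary map of \eqref{ext} is $p_X(\xi)=0$, so $W:=H^0(\TT_\xi)\cong H^0(K)$. We use the following fact repeatedly.
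\begin{equation}\label{gg}
\parbox{0.82\textwidth}{A globally generated torsion-free sheaf $\FF$ of rank $s$ has $\det\FF=dK$ with $d\ge0$. If $d=0$, then $\FF\cong\OO_X^{\,s}$.}
\end{equation}
Indeed, $s$ generically independent sections give a map $\OO_X^{\,s}\to\FF\subset\FF^{**}$ with nonzero determinant, and this map is an isomorphism if $d=0$.

\begin{lem}\label{rank}
A globally generated subsheaf $\FF\subset\TT_\xi$ of rank $s\le2$ has $h^0(\FF)\le s$.
\end{lem}

\begin{proof}
Otherwise $\det\FF=dK$ with $d\ge1$, by \eqref{gg}. The map $\FF\to\OO_X(K)$ is nonzero, since it is injective on sections. If $s=1$, then $\FF^{**}=\OO_X(dK)\to\OO_X(K)$ must be an isomorphism. This splits \eqref{ext}, contrary to $\xi\ne0$. If $s=2$, the kernel of $\FF\to\OO_X(K)$ is a rank one subsheaf of $\Omega_X$ with determinant $d'K$, where $d'\ge d-1\ge0$. Its double dual lies in $\Omega_X$ and has a section, contrary to $q=0$.
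\end{proof}

Thus the evaluation map $W\otimes\OO_X\to\TT_\xi$ is generically onto. Its kernel $\NN$ has rank $p_g-3$ and no sections.

\begin{lem}\label{sub}
Let $\NN'\subset\NN$ be a saturated subsheaf of rank $r\ge1$. Then $\det\NN'=-dK$ with $d\ge1$. If $d=1$, then $3r<p_g$.
\end{lem}

\begin{proof}
Let $W'\subset W$ be the smallest subspace with $\NN'\subset W'\otimes\OO_X$. The quotient $\EE=(W'\otimes\OO_X)/\NN'$ is torsion-free, say of rank $s$. The space $W'$ has dimension $r+s>s$ and injects into $H^0(\EE)$, so $d\ge1$ by \eqref{gg}. Lemma \ref{rank}, applied to the image of $\EE\to\TT_\xi$, gives $s\ge3$.

Let $d=1$. We claim that $\bigwedge^sW'\to H^0(\det\EE)=H^0(K)$ kills no nonzero decomposable vector. Otherwise $s$ independent sections generate a subsheaf of $\EE$ of rank less than $s$. By \eqref{gg}, its determinant is a positive multiple of $K$. The quotient of $\EE$ by its saturation is then nonzero, torsion-free and globally generated, with determinant a nonpositive multiple of $K$. So this quotient is trivial. We obtain a nonzero linear form on $W'$ vanishing on $\NN'$, which contradicts the choice of $W'$.

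The Grassmannian $Gr(s,W')$, of dimension $rs$, therefore misses a linear subspace of codimension at most $p_g$ in $\PP(\bigwedge^sW')$. Hence $3r\le rs<p_g$.
\end{proof}

Since $\det\TT_\xi=2K$, we have $\det\NN=-dK$ with $d\le2$. As $3(p_g-3)\ge p_g$, Lemma \ref{sub} forces $d=2$. So the cokernel of the evaluation map has finite length, and
\begin{equation}\label{ch}
\operatorname{ch}_2(\NN)\ge-\operatorname{ch}_2(\TT_\xi)=c_2(X)-K^2=12(p_g+1)-2K^2 .
\end{equation}

The sheaf $\NN$ is slope semistable with respect to $K$. Indeed, by Lemma \ref{sub}, a saturated subsheaf of rank $r$ and larger slope would have determinant $-K$ and satisfy both $2r\ge p_g-2$ and $3r\le p_g-1$. These inequalities are incompatible for $p_g\ge5$.

Bogomolov's inequality \cite[Theorem 3.4.1]{HL} states that a slope semistable torsion-free sheaf of rank $r$ on a smooth complex projective surface satisfies $2r\operatorname{ch}_2\le c_1^2$. For $\NN$ it reads $\operatorname{ch}_2(\NN)\le 2K^2/(p_g-3)$. Together with \eqref{ch} this gives
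$$
K^2\ \ge\ \frac{6(p_g+1)(p_g-3)}{p_g-2}\ =\ 6p_g-\frac{18}{p_g-2}\ \ge\ 6p_g-6,
$$
which proves the first assertion of Theorem \ref{pos}.

Finally, $h^0(2K)=K^2+p_g+1$. So (iv) implies $K^2\le\frac12(p_g+1)(p_g-2)$, and this is at most $6p_g-7$ for $4\le p_g\le12$. \qed

\end{document}
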